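\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\oP}{\overline{\Pi}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\textbf{Infinite Divisibility in the Ray-Knight Theorems\\ for General L\'evy Processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contreras and Rivero proved that the local times of a spectrally negative L\'evy process are infinitely divisible at the first passage time $\tau_a^+$ above a level $a>0$ and at the inverse local time at zero. We turn both statements into necessary and sufficient conditions, allowing jumps of both signs. For any real L\'evy process that is neither compound Poisson nor decreasing, the occupation measure up to $\tau_a^+$ is infinitely divisible for all $a$ if and only if there are no positive jumps. Apart from driftless pure jump processes whose L\'evy tail is slowly varying at zero, one level $a$ suffices, and we determine all Borel sets away from the origin whose hitting time gives an infinitely divisible occupation measure. For processes with local times we do the same for the inverses of all mixtures of local times.
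\bigskip

\noindent {\sc Key words}: Local times, Occupation measure, L\'evy processes, Ray-Knight theorem, Infinite divisibility.\\
\noindent MSC 2020 subject classifications: 60G51, 60J55, 60E07.
\end{abstract}

\section{Introduction}\label{intro}

Let $X=(X_t,t\geq0)$ be a real L\'evy process, not identically zero, with Gaussian coefficient $\Sigma$ and L\'evy measure $\Pi$. Write $\P_x$ for its law started at $x$, $\P=\P_0$, and
$$\oP(r)=\Pi(\{x:|x|>r\}),\qquad \oP_+(r)=\Pi((r,\infty)),\qquad r>0.$$
For a Borel set $B$ let $T_B=\inf\{t>0:X_t\in B\}$, and put $T_b=T_{\{b\}}$ and $\tau_a^+=T_{(a,\infty)}$. Our object of study is the occupation measure
$$\xi_T(E)=\int_0^T1_{\{X_t\in E\}}dt$$
at a random time $T$. \emph{The law of $\xi_T$ is always understood under $\P(\,\cdot\mid T<\infty)$.}

Two conditions will appear. Neither is assumed unless we say so.
\begin{itemize}
\item[\textbf{(L)}] $X$ has unbounded variation and hits points, that is, $\P(T_x<\infty)>0$ for some $x$.
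\item[\textbf{(S)}] $\oP$ is slowly varying at $0$, and $X$ is the sum of its jumps (it has no Gaussian part and no drift).
\end{itemize}
Condition \textbf{(S)} describes a small exceptional class, which contains the compound Poisson and variance gamma processes. Condition \textbf{(L)} is the usual one for the existence of local times \cite[Ch.~V]{Ber}. Under it, $\xi_t(dx)=L_t^xdx$, where $L_t^x$ is jointly measurable, continuous in $t$, and continuous in probability in $x$, uniformly for $t$ in compact sets. We then write $\tau^b(c)=\inf\{t>0:L_t^b>c\}$ and $\tau(c)=\tau^0(c)$.

For Brownian motion, Ray \cite{Ray} and Knight \cite{Kni} described $(L_T^x,x\in\R)$ at $T=\tau_a^+$ and $T=\tau(c)$ by squared Bessel processes. These fields are therefore Markovian and infinitely divisible. The scope of the first property is known: by Eisenbaum and Kaspi \cite{EK93}, it requires continuous paths. Contreras and Rivero showed that the second property survives negative jumps.

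\begin{theorem}[{\cite[Theorems 3 and 6]{CR}}]\label{known}
Suppose that $X$ has no positive jumps and has unbounded variation.
\begin{itemize}
\item[i)] If $X$ oscillates, then $(L^x_{\tau(c)},x\in\R)$ is infinitely divisible for every $c>0$.
\item[ii)] If $X$ does not drift to $-\infty$, then $(L^x_{\tau_a^+},x\in\R)$ is infinitely divisible for every $a>0$.
\end{itemize}
The L\'evy measures are given by the excursions of $X$ away from zero and away from its supremum, respectively.
\end{theorem}

Much is known about these fields when the jumps have one sign. Li and Zhou \cite{LZ} computed their joint Laplace transforms by means of scale functions, and Noba and P\'erez \cite{NP} treated killing by general additive functionals. Xu obtained stochastic Volterra equations for them, in the stable case \cite{Xu1} and in the presence of a Gaussian part \cite{Xu2}. For general Markov processes, infinite divisibility is familiar when the path ends at its starting point, and it is closely tied to the isomorphism theorems; see \cite{EKMRS,Eis,ER}. In the negative direction, Kumar and Nane \cite{KN} used tail estimates to show that the passage times of some particular subordinators are not infinitely divisible. These works do not decide whether Theorem~\ref{known} ii) can hold with positive jumps, or whether other stopping times would serve as well.

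We answer both questions. Our main result, Theorem~\ref{first}, says that, apart from compound Poisson processes, infinite divisibility at the times $\tau_a^+$ \emph{characterizes} the absence of positive jumps. No condition on moments, on the regularity of $\Pi$ or on the existence of local times is needed. Theorems~\ref{second} and~\ref{sets} classify two large families of stopping times. The sufficiency parts of these theorems follow from the excursion argument of \cite{CR}; the new content is necessity.

The starting point is that infinite divisibility is preserved when the occupation measure is exponentially tilted. If $X$ can jump away from the origin and reach its target without coming back, a suitable tilt makes the initial part of the path look like $X$ run for a short independent exponential time. At such a time, either the two sides of the origin are negatively correlated, or the motion is asymptotically monotone and the cumulants violate H\"older's inequality. This argument works whenever \textbf{(S)} fails. Under \textbf{(S)} we use two others. One locates complex zeros of a Laplace transform, and the other compares different levels $a$.

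Section~\ref{prelim} collects standard facts. The results are stated in Sections~\ref{srkt}, \ref{frkt} and~\ref{hit}. Section~\ref{aux} contains the lemmas, and Section~\ref{prfs} the proofs of the results.

\section{Preliminaries on infinite divisibility and excursions}\label{prelim}

A finite random measure $\xi$ on $\R$ is infinitely divisible if, for every $n$, it has the law of a sum of $n$ i.i.d.\ random measures. Equivalently, all vectors $(\xi(E_1),\dots,\xi(E_m))$ with $E_i$ bounded intervals are infinitely divisible \cite{Kal}. Under \textbf{(L)}, each $L_T^x$ is a limit in probability of linear combinations of the variables $\xi_T(E)$, and conversely. So $\xi_T$ is infinitely divisible exactly when the process $(L_T^x,x\in\R)$ is. We call a finite non-zero measure infinitely divisible when its normalization is an infinitely divisible law, and we write $\xi(f)=\int fd\xi$.

We use the following properties; see \cite{Sato} for the last two.
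\begin{itemize}
\item[\textbf{(D1)}] Let $\xi$ be infinitely divisible, and let $f:\R\to(-\infty,\infty]$ be measurable and bounded below, with $0<\E e^{-\xi(f)}<\infty$. Then the law of $\xi$ weighted by $e^{-\xi(f)}$ is infinitely divisible, since the weight factorizes over the summands. Taking $f=\infty$ on $E$ conditions on $\xi(E)=0$.
\item[\textbf{(D2)}] Weak limits of infinitely divisible laws are infinitely divisible. An infinitely divisible characteristic function has no zeros.
\item[\textbf{(D3)}] An infinitely divisible vector $Z$ in $\R_+^m$ satisfies
$$-\log\E e^{-\lambda\cdot Z}=\beta\cdot\lambda+\int_{\R_+^m}(1-e^{-\lambda\cdot z})\nu(dz),\qquad\beta\in\R_+^m.$$
Hence $\operatorname{Cov}(Z_1,Z_2)\geq0$ if the second moments are finite, and $\P(Z_1=Z_2=0)\geq\P(Z_1=0)\P(Z_2=0)$. For $z\geq0$, $\log\E e^{zZ_1}$ is a power series in $z$ with non-negative coefficients.
\end{itemize}

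We also need some facts on paths. Put $\sigma_r=\inf\{t\geq0:|X_t|>r\}$.
\begin{itemize}
\item[\textbf{(H1)}] If $\Sigma\neq0$, then \textbf{(L)} holds. If $X$ hits points and is not compound Poisson, then either \textbf{(L)} holds, or $X$ has bounded variation and non-zero drift. Under \textbf{(L)}, every point is hit with positive probability, and $T_z\to0$ in probability as $z\to0$. With bounded variation and positive drift, $T_z\to0$ in probability as $z\downarrow0$. These are results of Kesten, Bretagnolle and Millar; see \cite[Ch.~II and VI]{Ber} and \cite[Section~43]{Sato}.
\item[\textbf{(H2)}] For $y\neq0$, $\P_y$-a.s., $\inf_{s\leq t}|X_s|>0$ for all $t<T_0$. This follows from quasi-left continuity.
\item[\textbf{(H3)}] Let $w\neq0$ belong to the support of $\Pi$, $n\geq1$ and $0<\varepsilon<|w|$. With positive probability, $X$ makes $n$ jumps of size within $\varepsilon$ of $w$ before the rest of the process has moved by $\varepsilon$. This follows from the L\'evy-It\^o decomposition.
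\end{itemize}

Finally, we record Theorem~\ref{known} without its side conditions; that they can be removed is already indicated in \cite{CR}. For a path $\mathbf e$ with lifetime $\zeta$, let $\xi[\mathbf e]$ be its occupation measure. Under \textbf{(L)}, $N_0$ is the excursion measure away from $0$ associated with $L^0$. If $X$ has no positive jumps and $-X$ is not a subordinator, $\overline N$ is the excursion measure of $S-X$, with the running supremum $S$ as local time. In that case $\gamma$ denotes the drift of the possibly killed subordinator $(\tau_a^+,a\geq0)$.

\begin{proposition}\label{ito}
\begin{itemize}
\item[i)] Under {\normalfont\textbf{(L)}}, $\xi_{\tau(c)}$ is the sum of the atoms of a Poisson random measure with intensity $cN_0(\xi[\mathbf e]\in\cdot\,,\zeta<\infty)$.
\item[ii)] If $X$ has no positive jumps and $-X$ is not a subordinator, then $\xi_{\tau_a^+}$ is $\gamma1_{[0,a]}(x)dx$ plus the sum of the atoms of a Poisson random measure with intensity
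$$\int_0^a\overline N(\xi[s-\mathbf e]\in\cdot\,,\zeta<\infty)\,ds.$$
\end{itemize}
In particular, both are infinitely divisible.
\end{proposition}

\section{Second Ray-Knight theorem}\label{srkt}

The time $\tau(c)$ is the inverse of one particular additive functional. Consider instead any mixture of local times,
\begin{equation}\label{caf}
A_t=\int_\R L_t^x\,\mu(dx),\qquad T=\inf\{t>0:A_t>c\},
\end{equation}
where $\mu$ is a non-zero Radon measure and $c>0$. For instance, $A_t$ may be the time spent in a half-line, or a weighted sum of the local times at several levels.

\begin{theorem}\label{second}
Assume {\normalfont\textbf{(L)}}, and let $T$ be as in \eqref{caf}. Then $\P(T<\infty)>0$, and $(L_T^x,x\in\R)$ is infinitely divisible if and only if $\mu$ is carried by a single point $b$ and
$$\Pi(\{x:bx>0\})=0.$$
\end{theorem}

For $b=0$ the condition on $\Pi$ is empty, and we have the second Ray-Knight theorem. For $b\neq0$ the path up to $T_b$ is that of the first theorem, and the remaining path is that of the second. Thus, among the times \eqref{caf}, the only infinitely divisible cases are the ones built from Proposition~\ref{ito}.

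\section{First Ray-Knight theorem}\label{frkt}

We now drop the assumption that local times exist. The following is our main result.

\begin{theorem}\label{first}
Let $X$ be a real L\'evy process which is not compound Poisson and such that $-X$ is not a subordinator. The following are equivalent:
\begin{itemize}
\item[i)] $\xi_{\tau_a^+}$ is infinitely divisible for every $a>0$;
\item[ii)] $\xi_{\tau_a^+}$ is infinitely divisible for all sufficiently small $a>0$;
\item[iii)] $X$ has no positive jumps.
\end{itemize}
Moreover, if $X$ has positive jumps and does not satisfy {\normalfont\textbf{(S)}}, then for every $a>0$ and every $\varepsilon>0$ the restriction of $\xi_{\tau_a^+}$ to $(-\varepsilon,\varepsilon)$ is not infinitely divisible.
\end{theorem}

In particular, under \textbf{(L)} and for any one fixed $a>0$, the process $(L^x_{\tau_a^+},x\in\R)$ is infinitely divisible if and only if $X$ has no positive jumps.

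\begin{rem}
Neither of the two standing assumptions can be removed. If $-X$ is a subordinator, then $\tau_a^+=\infty$. If $X$ is compound Poisson with positive exponential jumps, then the points it visits in $(0,a]$ form a Poisson process. The holding times at these points and at $0$ are i.i.d.\ exponential variables, so $\xi_{\tau_a^+}$ is infinitely divisible for every $a$.
\end{rem}

The last assertion of Theorem~\ref{first} rests on an obstruction located at the starting point. The next example shows that under \textbf{(S)} a path confined near its starting point can have an infinitely divisible occupation measure, even with infinitely many jumps of each sign.

\begin{proposition}\label{example}
Let $X$ be the sum of its jumps, with $\Pi(dx)=|x|^{-1}1_{\{|x|\leq1\}}dx+\delta_3(dx)$. Conditionally on $|X_t|\leq1/2$ for all $t<\tau_2^+$, the measure $\xi_{\tau_2^+}$ is infinitely divisible.
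\end{proposition}

For such processes our proof of ii) $\Rightarrow$ iii) uses the behaviour near the level $a$ and lets $a$ vary. We do not know whether a single level always suffices when \textbf{(S)} holds and $\Pi$ is infinite.

\section{Hitting times of general sets}\label{hit}

With jumps of both signs, the hitting time of a point is as natural an analogue of the Brownian passage time as $\tau_a^+$ is. One may also consider exit times from intervals. The next theorem covers all these choices.

\begin{theorem}\label{sets}
Suppose that $X$ does not satisfy {\normalfont\textbf{(S)}}. Let $B$ be a Borel set with $0\notin\overline B$ and $\P(T_B<\infty)>0$, and suppose that $\xi_{T_B}$ is not deterministic. Then $\xi_{T_B}$ is infinitely divisible if and only if one of the following holds:
\begin{itemize}
\item[i)] $B\subset(0,\infty)$ and $X$ has no positive jumps;
\item[ii)] $B\subset(-\infty,0)$ and $X$ has no negative jumps.
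\end{itemize}
\end{theorem}

For example, let $X$ be spectrally negative, of unbounded variation, with $\Pi\neq0$. Its local times are not infinitely divisible at the first passage below a negative level, at the hitting time of that level, or at the exit time from a bounded interval around $0$.

Ray \cite{Ray} also considered an independent exponential time. We denote such a time, of rate $q$, by $e_q$. Here there is no exceptional process.

\begin{proposition}\label{expo}
For every non-zero real L\'evy process and every $q>0$, $\xi_{e_q}$ is not infinitely divisible.
\end{proposition}

\section{Auxiliary results}\label{aux}

The first lemma reduces hitting times to exponential times. We write $d_{TV}$ for the total variation distance between the laws of two random measures.

\begin{lemma}\label{escape}
Let $B$ be a Borel set with $0\notin\overline B$, let $T=T_B$, and suppose that
\begin{equation}\label{E}
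\int\Pi(dy)\,\P_y(T<T_0)>0.
\end{equation}
Let $\xi'$ be a finite random measure, independent of $X$, which vanishes on some neighbourhood of $0$ with positive probability. If the restriction of $\xi_T+\xi'$ to some interval $(-\varepsilon,\varepsilon)$ is infinitely divisible, then there are infinitely divisible random measures $\chi_q$ such that $d_{TV}(\chi_q,\xi_{e_q})\to0$ as $q\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{escape}]
For $\delta>0$ put $I=[-\delta,\delta]$, $J=(-2\delta,2\delta)$ and $\sigma=\sigma_\delta$. By \eqref{E} and \textbf{(H2)}, we can fix $\delta<\varepsilon/2$ such that $\overline J\cap\overline B=\emptyset$, $\Pi(\{\pm2\delta\})=0$, $\P(\xi'(J)=0)>0$ and
$$\kappa:=\int_{|y|>2\delta}\Pi(dy)\,\P_y(T<\infty,\ \xi_T(J)=0)>0.$$
For $q\in(0,\infty]$, with the convention $\infty\cdot0=0$, define
$$\Theta_q=e^{-q\xi_T(I)}1_{\{T<\infty,\ \xi_T(J\setminus I)=0\}}.$$
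Let $\Theta_q^*$ be the same variable with $T$ replaced by $\inf\{t\geq0:X_t\in B\}$, and set
$$u_q(y)=\E_y\Theta_q^*,\qquad k_q(z)=\int\Pi(dy)\,u_q(z+y)1_{\{|z+y|\geq2\delta\}},\quad z\in I.$$
Only $|y|\geq\delta$ contributes to this integral.

Under $\P$ we have $\sigma\leq T$. If $|X_\sigma|<2\delta$, then by right continuity $X$ spends positive time in the open set $J\setminus I$ before $T$, and $\Theta_q=0$. The strong Markov property at $\sigma$ and the compensation formula therefore give, for finite $q$ and bounded measurable $H$,
\begin{align}
q\,\E\Theta_q&=\E[k_q(X_{e_q});e_q<\sigma],\label{c1}\\
q\,\E[H(\xi_T|_I)\Theta_q;\xi_T(I)=\sigma]&=\E[H(\xi_{e_q})k_\infty(X_{e_q});e_q<\sigma].\label{c2}
\end{align}

Fix $y$ with $|y|>2\delta$. Under $\P_y$ we have $u_q(X_t)=\E_y[\Theta^*_q\circ\theta_t\mid\mathcal F_t]$, where $\theta_t$ is the shift. Almost surely, for all small $t>0$, $\Theta_q^*\circ\theta_t=\Theta_q$ for all $q$. This is clear if $T>0$, and if $T=0$ both sides equal $1$. Also $\Theta_q\downarrow\Theta_\infty$ as $q\to\infty$, and $\E_y[\Theta_\infty\mid\mathcal F_t]\to\E_y\Theta_\infty$ as $t\to0$, by Blumenthal's law. Thus both $u_q(X_t)$ and $u_\infty(X_t)$ tend to $\E_y\Theta_\infty$ in $L^1(\P_y)$ as $(t,q)\to(0,\infty)$. By dominated convergence in $y$,
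$$k_q(X_{e_q})1_{\{e_q<\sigma\}}\to\kappa\quad\text{and}\quad k_\infty(X_{e_q})1_{\{e_q<\sigma\}}\to\kappa\qquad\text{in }L^1(\P).$$
By \eqref{c1} and \eqref{c2}, under the probability proportional to $\Theta_q\P$, the event $\{\xi_T(I)=\sigma\}$ has probability tending to one, and the law of $\xi_T|_I$ is within $o(1)$ of that of $\xi_{e_q}$ in total variation.

Let $f$ equal $q$ on $I$, $\infty$ on $J\setminus I$ and $0$ elsewhere. Let $\chi_q$ have the law of $(\xi_T+\xi')|_I$ under the weight $e^{-(\xi_T+\xi')(f)}$. It is infinitely divisible by \textbf{(D1)}. The two summands remain independent under this weight, and $\xi'(I)=0$ with probability tending to one, because $\P(\xi'(J)=0)>0$.
\end{proof}

Next we show that, outside the class \textbf{(S)}, $X_{e_q}$ has a definite order of magnitude along some sequence of rates. The exit time bounds are in the spirit of Pruitt \cite{Pru}.

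\begin{lemma}\label{scale}
If $X$ does not satisfy {\normalfont\textbf{(S)}}, there are $q_n\to\infty$ and $r_n>0$ such that the law of $X_{e_{q_n}}/r_n$ converges vaguely on $\R$ to a measure $\eta$ with $\eta(\R\setminus\{0\})>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{scale}]
Put $m(r)=\E\sigma_r<\infty$. Since $X$ is not compound Poisson, $m(r)\to0$ as $r\to0$. Iterating $\sigma_r$ cuts the path into i.i.d.\ steps of size at least $r$. One of the two directions has probability at least $1/2$, and five consecutive steps in that direction force an exit from $[-2r,2r]$. Wald's identity gives $m(2r)\leq160\,m(r)$. The Markov property gives $\E\sigma_r^2\leq2m(r)m(2r)$. By the Paley-Zygmund inequality there is an absolute constant $c_0>0$ such that
\begin{equation}\label{pz}
\P(\sigma_r>m(r)/2)\geq c_0,\qquad \P(e_{1/m(r)}<\sigma_{r/2})\geq c_0.
\end{equation}

Suppose first that $\P(|X_{\sigma_r}|\leq Mr)\geq c>0$ for some $M$, along a sequence $r\to0$. With $q=1/m(r)$, the strong Markov property and Markov's inequality give
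$$\P\big(r/2\leq|X_{e_q}|\leq(M+1)r\big)\geq\E[e^{-q\sigma_r};|X_{\sigma_r}|\leq Mr]\,\P(e_q<\sigma_{r/2})\geq\frac c2e^{-2/c}c_0.$$
A vaguely convergent subsequence has the required property.

Otherwise $|X_{\sigma_r}|/r\to\infty$ in probability. A jump larger than $2r$ forces an exit from $[-r,r]$, so for $M\geq2$ the compensation formula gives
$$\P(|X_{\sigma_r}|>(M+1)r)\leq m(r)\oP(Mr)\leq1.$$
Hence $m(r)\oP(Mr)\to1$ for all $M\geq2$, and $\oP$ is slowly varying at $0$. In particular the jumps are summable and $m(r)/r\to\infty$. The sum of the jumps up to time $t$ is a.s.\ $o(t)$ as $t\to0$. So a Gaussian part or a non-zero drift would make $\sigma_r/r$ tight as $r\to0$, contradicting \eqref{pz}. Thus \textbf{(S)} holds, which was excluded.
\end{proof}

The following lemma is the obstruction at exponential times.

\begin{lemma}\label{limit}
Let $q_n,r_n>0$, and suppose that the law $\eta_n$ of $X_{e_{q_n}}/r_n$ converges vaguely to a measure $\eta$ with $\eta(\R\setminus\{0\})>0$. Then no sequence of infinitely divisible random measures $\chi_n$ satisfies $d_{TV}(\chi_n,\xi_{e_{q_n}})\to0$.
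\end{lemma}

\begin{proof}[Proof of Lemma~\ref{limit}]
Suppose that such a sequence exists, and put $\rho_n(E)=q_n\xi_{e_{q_n}}(r_nE)$. The total mass of $\rho_n$ is a standard exponential variable. So any vector $(\rho_n(E_1),\rho_n(E_2))$ converges along a subsequence, in law and with all moments, and the limit is infinitely divisible by \textbf{(D2)}. Let $Y_1,Y_2,\dots$ be i.i.d.\ with law $\eta_n$. By the Markov property (Kac's moment formula),
\begin{equation}\label{kac}
\E\prod_{i=1}^m\rho_n(E_i)=\sum_{p}\P\big(Y_1+\dots+Y_j\in E_{p(j)}\text{ for all }j\leq m\big),
\end{equation}
where $p$ runs over the permutations of $\{1,\dots,m\}$.

\emph{Case 1: $\eta$ charges both open half-lines.} For $x,y>0$ put $Z_+=\rho_n((y,\infty))$ and $Z_-=\rho_n((-\infty,-x))$. Formula \eqref{kac}, with $Y_1$ and $Y_2$ exchanged in one term, gives
$$\E[Z_+Z_-]=\P(Y_1>y,\ Y_1+Y_2<-x)+\P(Y_2<-x,\ Y_1+Y_2>y).$$
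The two events are disjoint subsets of $\{Y_1>y,Y_2<-x\}$, an event of probability $\E Z_+\,\E Z_-$. Therefore
\begin{equation}\label{cov}
\operatorname{Cov}(Z_+,Z_-)=-\P(Y_1>y,\ Y_2<-x,\ -x\leq Y_1+Y_2\leq y).
\end{equation}
Take $s>0$ and $-t<0$ in the support of $\eta$, and choose $x\in(0,t)$ and $y\in(0,s)$ with $-x<s-t<y$. The region in \eqref{cov} then contains a neighbourhood of $(s,-t)$. So the limiting covariance is strictly negative, contradicting \textbf{(D3)}.

\emph{Case 2: $\eta$ is carried by a closed half-line, say $[0,\infty)$.} Let $R>0$ not be an atom of any convolution power $\eta^{*m}$. The vectors in $\R^m$ whose partial sums all lie in $[-R,R]$ form a compact set with $\eta^{\otimes m}$-null boundary. By \eqref{kac}, a subsequential limit $Z_R$ of $\rho_n([-R,R])$ has moments $m!\,\eta^{*m}([0,R])$. Put
$$K_R(z)=\log\E e^{zZ_R}=\log\sum_{m\geq0}z^m\eta^{*m}([0,R]),\qquad z\geq0.$$
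Since $\eta(\{0\})<\eta(\R)$, we can choose
$$0<z_0<1/\eta(\R)<z_1<z_2<1/\eta(\{0\}).$$
Choose also $M,s>0$ with $z_1\eta([0,M])>1$ and $z_2\widehat\eta(s)<1$, where $\widehat\eta(s)=\int e^{-sx}\eta(dx)$. Then
$$e^{K_R(z_0)}\leq\frac1{1-z_0\eta(\R)},\qquad e^{K_R(z_1)}\geq\big(z_1\eta([0,M])\big)^{\lfloor R/M\rfloor},\qquad e^{K_R(z_2)}\leq\frac{e^{sR}}{1-z_2\widehat\eta(s)}.$$
By \textbf{(D3)}, $K_R$ is a power series with non-negative coefficients. Write $z_1=z_0^{1-\vartheta}z_2^\vartheta$ with $\vartheta\in(0,1)$. H\"older's inequality gives
$$K_R(z_1)\leq K_R(z_0)^{1-\vartheta}K_R(z_2)^\vartheta=O(R^\vartheta).$$
This contradicts the linear lower bound on $K_R(z_1)$ as $R\to\infty$.
\end{proof}

The next lemma will be used to check \eqref{E}.

\begin{lemma}\label{travel}
Suppose that $X$ hits points and is neither monotone nor compound Poisson. Then $\P_y(T_b<T_0)>0$ whenever $yb>0$.
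\end{lemma}

\begin{proof}[Proof of Lemma~\ref{travel}]
By \textbf{(H1)} and reflection, we may assume that \textbf{(L)} holds or that $X$ has bounded variation and positive drift. In both cases, for each $\varepsilon>0$, $\P(T_z<\sigma_\varepsilon)>0$ for all small $z>0$. By the strong Markov property, $X$ can travel with positive probability from any point to any higher one while staying within $\varepsilon$ of the segment joining them. Under \textbf{(L)} it can also travel downwards in this way, and we are done.

In the bounded variation case it remains to treat $y\geq b$. As $X$ is not monotone, the support of $\Pi$ contains a point $-w<0$. If $b<0$, use \textbf{(H3)} to get below $b$, and then travel up to $b$. If $b>0$, travel up to a point $b/2+nw>y$, use \textbf{(H3)} to land in $(0,b)$ while staying positive, and travel up to $b$.
\end{proof}

The last two lemmas are needed only under \textbf{(S)}. The first uses a normal family argument of the kind found in the proof of Jentzsch's theorem on zeros of partial sums.

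\begin{lemma}\label{zeros}
Let $\Lambda$ be a measure on $(0,\infty)$ with $0<\int_{(0,1]}x\Lambda(dx)<\infty$ and $\Lambda((1,R])\leq C\sqrt R$ for $R\geq1$. Let $Y^R$ be the driftless subordinator with L\'evy measure $\Lambda|_{(0,R]}$. Then the measure $e^{-t}\P(Y^R_t\leq R)dt$ on $(0,\infty)$ cannot be infinitely divisible for almost every $R\geq1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{zeros}]
Define
$$\phi(s)=\int(1_{\{x\leq1\}}-e^{-sx})\Lambda(dx),\qquad s>0.$$
This function is analytic and strictly increasing, $\phi(\infty)=\Lambda((0,1])\in(0,\infty]$, and
\begin{equation}\label{phib}
-Cs^{-1/2}\leq\phi(s)\leq s\int_{(0,1]}x\Lambda(dx).
\end{equation}
As $R\to\infty$, the measures $e^{t\Lambda((1,R])}\P(Y_t^R\in\cdot)$ increase to a measure $\mu_t$, with which they agree on $[0,R]$. The Laplace transform of $\mu_t$ is $e^{-t\phi(s)}$. On $\mathbb H=\{\theta\in\mathbb C:\Re\theta<\phi(\infty)\}$ put
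$$F_R(\theta)=\int_0^\infty e^{\theta t}\mu_t([0,R])dt,\qquad R\geq0.$$
Whenever $\phi(s)>\Re\theta$, we have
\begin{equation}\label{Fb}
|F_R(\theta)|\leq\frac{e^{sR}}{\phi(s)-\Re\theta},\qquad\int_0^\infty e^{-sR}F_R(\theta)dR=\frac1{s(\phi(s)-\theta)}.
\end{equation}

Suppose that the measure in the statement is infinitely divisible for almost every $R\geq1$, and consider only such $R$. By \textbf{(D1)} and \textbf{(D2)}, $F_R$ has no zeros in $\mathbb H$. So $g_R=R^{-1}\log F_R$, taken real on the real axis, is analytic in $\mathbb H$. By \eqref{Fb}, the real parts $\Re g_R$ are locally bounded above, uniformly in $R$.

For $s>0$ we have $F_R(\phi(s))=\int_{[0,R]}e^{sx}V_s(dx)$, where $V_s$ is the potential measure of the driftless subordinator with L\'evy measure $e^{-sx}\Lambda(dx)$. The elementary renewal theorem gives $V_s([0,R])\sim R/\phi'(s)$, and so $g_R(\phi(s))\to s$. By Harnack's inequality and Vitali's theorem, $g_R$ converges locally uniformly on $\mathbb H$ to an analytic function $g$ with $g(\phi(s))=s$.

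We claim that $\Re g\geq0$. If $\Re g(\theta)<0$, then $R\mapsto F_R(\theta)$ is integrable, so its Laplace transform is bounded and analytic on $(0,\infty)$. The identity in \eqref{Fb} then extends to all $s>0$. This is impossible, since $s(\phi(s)-\theta)\to0$ as $s\downarrow0$, by \eqref{phib}.

Thus $\Re g$ is a strictly positive harmonic function on $\mathbb H$. Harnack's inequality in the left half-plane gives $g(-x)\geq g(-1)/x>0$ for $x\geq1$. On the other hand, \eqref{Fb} shows that $g(-x)\leq s$ whenever $\phi(s)>-x$. By \eqref{phib}, $g(-x)\leq C^2/x^2$. These two bounds are incompatible for large $x$.
\end{proof}

\begin{lemma}\label{two}
Suppose that $X$ has bounded variation and is the sum of its jumps. Let $a>0$ be such that $\oP_+(a)>0$ and $a$ is not a sum of one, two or three atoms of $\Pi$. Put $k(z)=\oP_+(a-z)$ for $z<a$. If $\xi_{\tau_a^+}$ is infinitely divisible, then, as measures on $\{(x,y):x<0<y<a\}$,
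\begin{equation}\label{twopt}
k(x)k(y)\Pi(dx)\Pi(dy)\leq k(0)\big[k(y)\Pi(dx)\Pi(dy-x)+k(x)\Pi(dy)\Pi(dx-y)\big].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{two}]
Let $U_q=q^{-1}\P(X_{e_q}\in\cdot)$, let $G_q$ be the $q$-resolvent of $X$ killed at $\tau_a^+$, and put $v_q(z)=\E_ze^{-q\tau_a^+}$. Take continuous $f,g\geq0$ with compact supports in $(-\infty,0)$ and $(0,a)$, respectively. By \textbf{(D1)} and \textbf{(D3)}, $\xi_{\tau_a^+}(f)$ and $\xi_{\tau_a^+}(g)$ have non-negative covariance under the weight $e^{-q\tau_a^+}$. By the Markov property, this reads
\begin{equation}\label{Gq}
G_q(fv_q)(0)\,G_q(gv_q)(0)\leq v_q(0)\big[G_q(fG_q(gv_q))(0)+G_q(gG_q(fv_q))(0)\big].
\end{equation}

Recall that $t^{-1}\P(X_t\in\cdot)\to\Pi$ as $t\to0$, on bounded continuous functions vanishing near $0$, and that $\P(|X_t|>\varepsilon)\leq C_\varepsilon t$. Hence $q^2U_q\to\Pi$ in the same sense as $q\to\infty$. If $X^+$ is the sum of the positive jumps, then
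$$\P(X_{e_q}>a-z)\leq v_q(z)\leq\P(X^+_{e_q}>a-z).$$
So the monotone functions $qv_q$ are uniformly bounded on compact subsets of $(-\infty,a)$, and $qv_q(z_q)\to k(z)$ whenever $z_q$ tends to a continuity point $z$ of $k$. By the choice of $a$, the function $k$ is continuous at $0$, at $\Pi$-a.e.\ point, and at $x+w$ for $\Pi\otimes\Pi$-a.e.\ $(x,w)$. Finally, for a compact set $K\subset(-\infty,a)$,
$$0\leq U_q(K)-G_q(0,K)\leq v_q(0)\sup_{z\geq a}U_q(K-z)=O(q^{-3}).$$

Multiply \eqref{Gq} by $q^6$. The left side tends to $\Pi(fk)\Pi(gk)$. On the right side, bound $G_q$ by the resolvent of the unkilled process. The functions $f(x)g(x+w)$ and $g(x)f(x+w)$ have compact support in $(\R\setminus\{0\})^2$, so this upper bound tends to
$$k(0)\iint\Pi(dx)\Pi(dw)\big[f(x)g(x+w)+g(x)f(x+w)\big]k(x+w).$$
As $f$ and $g$ are arbitrary, \eqref{twopt} follows.
\end{proof}

\section{Proofs}\label{prfs}

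\begin{proof}[Proof of Proposition~\ref{ito}]
In both cases the excursions form a Poisson point process, stopped at the first excursion of infinite length. The stopping time is finite exactly when no such excursion occurs up to local time $c$, respectively $a$. This event is independent of the point process of finite excursions, and we add up their occupation measures. In i) the zero set has Lebesgue measure zero. In ii) the time spent at the supremum before $\tau_s^+$ is $\gamma s$, which gives the deterministic term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{expo}]
Apply Lemma~\ref{limit} with $q_n=q$ and $r_n=1$.
\end{proof}

Lemmas~\ref{escape}, \ref{scale} and~\ref{limit} combine to give the following statement, which is used in the next three proofs.
\begin{itemize}
\item[$(\ast)$] \emph{Suppose that {\normalfont\textbf{(S)}} fails and that $B$ and $\xi'$ are as in Lemma~\ref{escape}, so that \eqref{E} holds. Then no restriction of $\xi_{T_B}+\xi'$ to a neighbourhood of $0$ is infinitely divisible.}
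\end{itemize}

\begin{proof}[Proof of Theorem~\ref{first}]
Proposition~\ref{ito} gives iii) $\Rightarrow$ i), and i) $\Rightarrow$ ii) is trivial. Assume from now on that $X$ has positive jumps. By \textbf{(H3)}, $\P_y(\tau_a^+<T_0)>0$ for all $y,a>0$, so \eqref{E} holds for $B=(a,\infty)$. If \textbf{(S)} fails, then $(\ast)$ with $\xi'=0$ proves the last assertion of the theorem, and in particular ii) fails.

It remains to obtain a contradiction from \textbf{(S)} and ii). Since $X$ is not compound Poisson, $\Pi$ is infinite on at least one half-line.

\medskip
\emph{Case 1: $\Pi$ is infinite on both half-lines.} Choose $\delta>0$ such that $\xi_{\tau_a^+}$ is infinitely divisible for $a<\delta$, $\oP_+(3\delta)>0$, and $\Pi(E)>0$ for $E=[-2\delta,-\delta]$. Take $0<a_0<\dots<a_N<\delta$ outside the countable set excluded in Lemma~\ref{two}. Put $F_i=(a_{i-1},a_i)$, and let $h$ be the largest length of these intervals.

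Apply \eqref{twopt} with $a=a_i$, divide by $k(0)k(x)k(y)$ and integrate over $E\times F_i$. On this set $k(x)\geq\oP_+(3\delta)$ and $k(y)\geq\oP_+(h)$. We get
$$\frac{\Pi(E)\Pi(F_i)}{\oP_+(a_i)}\leq\frac1{\oP_+(3\delta)}\int_E\Pi(dx)\Pi(F_i-x)+\frac{\Pi(F_i)\,\Pi((-\infty,-\delta])}{\oP_+(h)}.$$
Now $\Pi(F_i)/\oP_+(a_i)\geq\log(\oP_+(a_{i-1})/\oP_+(a_i))$, and for $x\in E$ the sets $F_i-x$ are disjoint subsets of $(\delta,\infty)$. Sum over $i$ and let $h\to0$, keeping the two endpoints of the partition fixed. Since $\oP_+(h)\to\infty$, we obtain
$$\log\frac{\oP_+(a_0)}{\oP_+(a_N)}\leq\frac{\oP_+(\delta)}{\oP_+(3\delta)}.$$
Letting $a_0\downarrow0$ gives a contradiction.

\medskip
\emph{Case 2: $\Pi$ is infinite on exactly one half-line.} Fix $a$ such that $\xi_{\tau_a^+}$ is infinitely divisible, $\oP_+(a)>0$ and $\Pi(\{a\})=0$. Then $k(z)=\oP_+(a-z)$ is positive and continuous at $0$. For $r<a$, condition $\xi_{\tau_a^+}$ to be carried by $[-r,r]$ and consider its total mass. By \textbf{(D1)} and the compensation formula,
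\begin{equation}\label{conf}
\E[k(X_t);t<\sigma_r]\,dt\quad\text{is infinitely divisible for every }r\in(0,a).
\end{equation}
We shall use only \eqref{conf} and these two properties of $k$. So we may reflect $X$ and $k$, and assume that $\Pi$ is infinite on $(0,\infty)$ and finite on $(-\infty,0)$.

We choose scales by a discrete version of P\'olya's peaks. For $j\geq0$ put
$$\ell_j=\Pi((2^{-j-1},2^{-j}]),\qquad\ell'_j=\Pi([-2^{-j},-2^{-j-1})).$$
Call $j$ a peak if $\ell_i\leq2^{|i-j|/2}\ell_j$ for all $i\geq0$. By \textbf{(S)}, $\ell_j=o(2^{j/2})$. So for each $i$ the sequence $j\mapsto2^{-|i-j|/2}\ell_j$ attains its maximum, which is at least $\ell_i$. By the triangle inequality, any maximizer is a peak. Since $\sum_i\ell_i=\infty$, the sum of $\ell_j$ over the peaks is therefore infinite. On the other hand, $\sum_j\sum_i2^{-|i-j|/2}\ell_i'<\infty$. Hence there are peaks $j_n\to\infty$ with
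$$\sum_i2^{-|i-j_n|/2}\ell'_i=o(\ell_{j_n}).$$

Let $X^n_t=2^{j_n}X_{t/\ell_{j_n}}$, and let $\Pi_n$ be its L\'evy measure. Then $\Pi_n((1/2,1])=1$ and, uniformly over the integers $m\leq j_n$,
$$\Pi_n((2^{m-1},2^m])\leq2^{|m|/2},\qquad\Pi_n([-2^m,-2^{m-1}))\leq o(1)\,2^{|m|/2}.$$
Along a subsequence, $\Pi_n$ converges vaguely on $\R\setminus\{0\}$ to a measure $\Lambda$ that satisfies the hypotheses of Lemma~\ref{zeros}. The same bounds give $\int_{|x|\leq\varepsilon}|x|\Pi_n(dx)\leq C\sqrt\varepsilon$ for $\varepsilon\leq1$.

Fix $R\geq1$, and take $R'>2R$ with $\Lambda(\{R'\})=0$. Let $\widetilde X^n$ be $X^n$ with the jumps of modulus greater than $R'$ removed. By the preceding paragraph, $\widetilde X^n$ converges in law in the Skorokhod topology to the subordinator $Y^{R'}$ of Lemma~\ref{zeros}. Apply \eqref{conf} with $r=2^{-j_n}R$, and rescale time. Any of the removed jumps would force an exit from $[-R,R]$. So their removal multiplies the density by an exponential function of $t$, and by \textbf{(D1)} the measure
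$$e^{-t}\,\E\Big[k(2^{-j_n}\widetilde X^n_t);\ \sup_{s\leq t}|\widetilde X^n_s|\leq R\Big]dt$$
is infinitely divisible. Except for countably many $R$, we have $\P(Y_t^{R'}=R)=0$ for a.e.\ $t$, a condition which does not depend on $R'$. For the remaining $R$, dominated convergence shows that these measures converge to
$$k(0)e^{-t}\P(Y^{R'}_t\leq R)dt=k(0)e^{-t-t\Lambda((R,R'])}\P(Y^R_t\leq R)dt.$$
By \textbf{(D2)} and \textbf{(D1)}, $e^{-t}\P(Y_t^R\leq R)dt$ is infinitely divisible for all these $R$. This contradicts Lemma~\ref{zeros}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
Write $T=T_B$. In case i), $T=\tau_a^+$ a.s.\ for $a=\inf B$, and Proposition~\ref{ito} applies. Case ii) follows by reflection. Conversely, suppose that $\xi_T$ is infinitely divisible. By $(\ast)$,
\begin{equation}\label{noE}
\P_y(T<T_0)=0\qquad\text{for }\Pi\text{-a.e. }y.
\end{equation}

Suppose first that $X$ is monotone or does not hit points. Then $\Sigma=0$, and $\P_y(T_0<\infty)=0$ for $\Pi$-a.e.\ $y$. So \eqref{noE} says that $\P_y(T<\infty)=0$ for $\Pi$-a.e.\ $y$. By the Mecke formula for the Poisson measure of jumps, the expected number of jump times $t$ such that $X_s\in B$ for some $s\geq t$ is
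$$\int_0^\infty dt\int\Pi(dy)\,\P(y+X_s\in B\text{ for some }s\geq t)=0.$$
Thus, on $\{T<\infty\}$, there is a.s.\ no jump in $[0,T]$. Since $T>0$, $\Pi$ is finite, and the path is a fixed straight line up to $T$. This makes $\xi_T$ deterministic, which was excluded.

Hence Lemma~\ref{travel} applies. Together with \eqref{noE}, it shows that $\Pi$ vanishes on each open half-line that meets $B$. If $B$ meets only one of them, we have i) or ii). If it meets both, then $X$ is a Brownian motion with drift, and $T$ is the exit time from an interval $(b,a)$ containing $0$. The events $\{\xi_T((b,b/2))=0\}$ and $\{\xi_T((a/2,a))=0\}$ then have positive probability, while their intersection is null. This contradicts \textbf{(D3)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
The functional $A$ is finite and continuous, because $\sup_x\E L_t^x<\infty$ and the range of $X$ on $[0,t]$ is bounded. We first show that
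\begin{equation}\label{grow}
\P_{x'}(T<T_x)>0\qquad\text{for }x'\in\operatorname{supp}\mu\text{ and }x\neq x'.
\end{equation}
Under $\P_{x'}$ the variable $L^{x'}_{T_x}$ is exponential, so the time $\tau=\tau^{x'}(1)$ satisfies $\P_{x'}(\tau<T_x)>0$. By continuity in probability, $\E_{x'}[L^y_\tau;\tau<T_x]>0$ for all $y$ near $x'$. Hence $\P_{x'}(A_\tau>\varepsilon,\tau<T_x)>0$ for some $\varepsilon>0$. Iterating with the strong Markov property gives \eqref{grow}. As every point can be hit, $\P(T<\infty)>0$.

Suppose now that $(L^x_T,x\in\R)$ is infinitely divisible. In this paragraph all laws are conditional on $T<\infty$, so that $\int L_T^y\mu(dy)=c$. Fix $x\in\operatorname{supp}\mu$, and let $\nu_y$ be the L\'evy measure of $(L_T^x,L_T^y)$. For $\mu$-a.e.\ $y$ the variable $L_T^y$ is integrable, and \textbf{(D3)} gives
$$\operatorname{Cov}(e^{-L_T^x},L_T^y)=-\E[e^{-L_T^x}]\int(1-e^{-z_1})z_2\,\nu_y(dz)\leq0.$$
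The $\mu(dy)$-integral of the left side is zero. So for $\mu$-a.e.\ $y$ the measure $\nu_y$ is carried by the axes, that is, $L_T^x$ and $L_T^y$ are independent. Every neighbourhood of $x$ contains such a point $y$. By continuity in probability, $L_T^x$ is independent of itself, and so it is a constant $\beta(x)$.

Since $\int\beta\,d\mu=c$, some $x\in\operatorname{supp}\mu$ has $\beta(x)>0$. Suppose that the support contains another point $x'$. With positive probability, $X$ reaches $x'$ before its local time at $x$ attains $\beta(x)$. Indeed, the excursions away from $x$ that hit $x'$ have positive measure, so the first of them can occur at an arbitrarily small local time. By \eqref{grow} and the strong Markov property, $\P(T<\infty,L_T^x<\beta(x))>0$, a contradiction. Therefore $\mu=m\delta_b$ for some $m>0$ and $b\in\R$.

It remains to treat $\mu=m\delta_b$, for which $T=\tau^b(c/m)$. If $b=0$, use Proposition~\ref{ito} i). If $b\neq0$, the strong Markov property gives $\xi_T=\xi_{T_b}+\xi'$, where $\xi'$ is an independent copy of $\xi_{\tau(c/m)}$ translated by $b$. When $\Pi(\{x:bx>0\})=0$, both terms are infinitely divisible by Proposition~\ref{ito}. Otherwise Lemma~\ref{travel} gives \eqref{E} for $B=\{b\}$. Moreover $\P_b(\tau^b(c/m)<T_0)>0$, so by \textbf{(H2)} the measure $\xi'$ vanishes near $0$ with positive probability. Since \textbf{(L)} excludes \textbf{(S)}, $(\ast)$ shows that $\xi_T$ is not infinitely divisible.
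\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
Put $I=[-1/2,1/2]$. From a point of $I$, the only jump that crosses the level $2$ is the jump of size $3$, and it always does. So the conditional law is proportional to $\int_0^\infty\P(\xi_t\in\cdot\,,t<\sigma_{1/2})dt$.

Replace the density $1/|x|$ by $\pi(x)=1/(|x|+\varepsilon)$, through a thinning of the jumps. As $\varepsilon\to0$, the thinned paths converge to $X$ locally uniformly. The process $X$ does not hit points, so by \textbf{(H2)} it stays at positive distance from $\pm1/2$ on bounded time intervals. Also $\P(t<\sigma_{1/2})\leq e^{-t}$ for every $\varepsilon$. Hence the conditional laws converge weakly, and by \textbf{(D2)} it suffices to treat the thinned process. This is a compound Poisson process, of rate $\lambda$ say.

For continuous $f\geq0$ put $z(x)=1/(\lambda+f(x))$. Consider the integral operators on $I$ with continuous kernels
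$$Q(x,y)=\pi(y-x)z(y),\qquad\widetilde Q(x,y)=Q(x,y)-Q(0,y).$$
The operator $Q$ has norm less than one on $C(I)$. By the triangle inequality,
$$|\pi(y-x)-\pi(y)|\leq\pi(y-x)\pi(y)|x|\leq\pi(y-x)\frac{\pi(y)}{\pi(x)}.$$
The last factor telescopes along a cycle. So, with $x_{n+1}=x_1$,
$$w_n(x_1,\dots,x_n):=\prod_{i=1}^n\pi(x_{i+1}-x_i)-\prod_{i=1}^n\big(\pi(x_{i+1}-x_i)-\pi(x_{i+1})\big)$$
lies between $0$ and twice the first product. Sum over the successive positions of the process, and use the rank one perturbation formula and the trace expansion for Fredholm determinants. This gives
\begin{align*}
\int_0^\infty\E[e^{-\xi_t(f)};t<\sigma_{1/2}]dt&=z(0)\sum_{n\geq0}(Q^n1)(0)=z(0)\frac{\det(1-\widetilde Q)}{\det(1-Q)}\\
&=z(0)\exp\Big\{\sum_{n\geq1}\frac1n\int_{I^n}w_n(x_1,\dots,x_n)\prod_{i=1}^nz(x_i)\,dx_i\Big\}.
\end{align*}
Here $\lambda z(x)$ is the Laplace functional of an atom at $x$ with an exponential mass of rate $\lambda$. Since $w_n\geq0$, the last expression is, up to a constant factor, the Laplace functional of such an atom at $0$ plus an independent compound Poisson random measure. Both are infinitely divisible.
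\end{proof}

\end{document}
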